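# Aggregation of linear predictors and online adaptive forecasting of time varying autoregressive processes under finite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraud, Roueff and Sanchez-Perez proved that aggregation gives online predictors of time varying autoregressive (TVAR) processes which adapt to an unknown smoothness β. With $p$ moments on the innovations their result is limited to $\beta<(p-2)/4$, and the whole range $\beta>0$ requires an exponential moment. We remove these restrictions. One recursive predictor attains the minimax rate $T^{-2\beta/(2\beta+1)}$ for every $\beta>0$ and every innovation distribution with finite variance, even when the volatility may vanish. The proof rests on new oracle inequalities for linear predictors of nonstationary linear processes. For $2<p\le4$ and geometrically decaying memory, the known remainder $(\log N/T)^{1-2/p}$ is replaced by its square. Lower bounds show that the new remainder is optimal among convex weighting strategies, and that the old one is optimal when nonlinear predictors are allowed.

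## 1. Introduction

Long time series often combine slowly changing dynamics with occasional very large values. The first feature calls for recursive predictors whose memory is matched to the unknown speed of change, and aggregation is a natural way to select this memory online. The second makes aggregation difficult, because a large value enters the predictions as well as the quantity being predicted.

Exponential weighting goes back to Vovk (1990). Giraud, Roueff and Sanchez-Perez (2015), henceforth GRS, analyzed it for unbounded nonstationary processes. With $N$ predictors, $T$ observations and $p>2$ moments, they match the best predictor up to $(\log N/T)^{1-2/p}$. Their Theorem 3.2 then turns a family of minimax-rate TVAR predictors into an adaptive one. It covers $\beta<(p-2)/4$, or all $\beta>0$ under an exponential moment. Roueff and Sánchez-Pérez (2018) constructed input predictors for arbitrary β, assuming moments of all orders and a smooth local spectral density bounded away from zero. To our knowledge, these remain the best results on this adaptation problem. Recent heavy-tailed expert algorithms are compared with ours in Section 2.3.

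Our main result, Theorem 3.1, shows that there is no trade-off between moments and smoothness. Finite variance, which is needed to define the risk, suffices for adaptation to all $\beta>0$ with no logarithmic loss. We construct the input predictors, and we also drop the lower bound on the volatility assumed in GRS.

Section 2 states the oracle inequalities and their lower bounds. Section 3 treats TVAR processes. Upper bounds are proved in Section 4 and lower bounds in Section 5. The Appendix analyzes the input predictors.

## 2. Online aggregation of predictors for nonstationary linear processes

### 2.1. General model

Let $(\xi_t)_{t\in\mathbb Z}$ be independent centered variables with unit variance. Put $\mathcal G_t=\sigma(\xi_s,s\le t)$ and $m_p=\sup_t\mathbb E|\xi_t|^p$. A predictor of $X_t$ is a measurable function of $(X_s)_{s<t}$. Fix an integer $D\ge1$ and nonnegative numbers $(B_j)_{j\ge0}$, and set
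$$B_*=\sum_{j\ge0}B_j\in(0,\infty),\qquad \bar B_D=\sum_{j>D}B_j .$$
We use two assumptions.

**(M)** $X_t=\sum_{j\ge0}a_t(j)\xi_{t-j}$, with deterministic coefficients $|a_t(j)|\le B_j$.

**(L)** For $1\le i\le N$, the $i$th predictor is $\widehat X_t^{(i)}=\sum_{j\ge1}b_{i,t}(j)\xi_{t-j}$, where $b_{i,t}(j)$ is $\mathcal G_{t-D-1}$-measurable and $|b_{i,t}(j)|\le B_j$.

**Example 1.** Suppose that $|a_t(j)|\le A_j$ and $\widehat X^{(i)}_t=\sum_{s\ge1}\vartheta_{i,t}(s)X_{t-s}$ with $|\vartheta_{i,t}(s)|\le L_s$, where $(A_j)$ and $(L_s)$ are summable. If $\vartheta_{i,t}$ is computed from the data up to time $t-D-1$, both assumptions hold with $B_j=A_j+\sum_{s=1}^jL_sA_{j-s}$. Deterministic coefficients satisfy (L) for every $D$.

With $X_t^*=X_t-a_t(0)\xi_t$, the excess risk of a sequence of predictors is
$$\mathcal E_T(\widehat X)=\frac1T\sum_{t=1}^T\Big(\mathbb E(\widehat X_t-X_t)^2-a_t(0)^2\Big)=\frac1T\sum_{t=1}^T\mathbb E(\widehat X_t-X_t^*)^2 .$$

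### 2.2. Aggregation of predictors

Fix a threshold $M>0$ and a step $\gamma\in(0,1]$, and write $[x]=\max(-1,\min(x,1))$. Start from $\alpha_{i,t}=1/N$ for $t\le1$. At time $t\ge1$, predict $\widehat X_t=\sum_i\alpha_{i,t}\widehat X^{(i)}_t$. After observing $X_t$, compute
$$u_{i,t}=\widehat X_t^{(i)}-\widehat X_t,\qquad r_{i,t}=2(X_t-\widehat X_t)u_{i,t}-\tfrac12u_{i,t}^2,$$
$$\alpha_{i,t+1}=\frac{\alpha_{i,t}\exp(\gamma[r_{i,t}/M])}{\sum_j\alpha_{j,t}\exp(\gamma[r_{j,t}/M])}.\tag{2.1}$$

Up to a term independent of $i$, $-r_{i,t}$ is the surrogate loss of Moulin, Esposito and van der Hoeven (2025), who also truncate their updates. It averages the losses behind the two strategies of GRS. The feature of (2.1) that we exploit is its multiplicative stability:
$$\mathrm e^{-2\gamma l}\alpha_{i,t-l}\le\alpha_{i,t}\le \mathrm e^{2\gamma l}\alpha_{i,t-l},\qquad l\ge0.\tag{2.2}$$

### 2.3. Oracle bounds

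Throughout, $N\ge2$ and $z=(\log N)/T\le1$.

**Theorem 2.1.** *Assume (M) and (L), and let $\widehat X$ be given by (2.1).*

*(i) Suppose that $m_p<\infty$ for some $p\in(2,4]$. Put $\Gamma=B_*^{-1}\sum_jB_j\mathrm e^{4\gamma\min(j,D)}$. If $M=\kappa B_*^2z^{1-4/p}$ with $\kappa\ge(100\,m_p\Gamma)^{2/(p-2)}$, then*
$$\mathcal E_T(\widehat X)\le\min_i\mathcal E_T(\widehat X^{(i)})+\Big(1+\frac\kappa\gamma\Big)B_*^2\,z^{2-4/p}+B_*\bar B_D .$$

*(ii) Put $\tau(s)=s+\sup_t\mathbb E[\xi_t^2\min(1,s|\xi_t|)]$. If $\gamma\le1/(4D)$ and $\varepsilon:=61\,\tau(B_*\sqrt{10/M})\le1/2$, then*
$$\mathcal E_T(\widehat X)\le(1+\varepsilon)\min_i\mathcal E_T(\widehat X^{(i)})+\frac{M\log N}{\gamma T}+300\,B_*\bar B_D .$$

**Corollary 1.** *In case (i), suppose that $B_j=K\delta^j$ with $\delta\in(0,1)$ and that $D\ge\log T/\log(1/\delta)$. Take $\gamma=\min(1,\frac18\log\frac1\delta)$ and $\kappa=(200m_p)^{2/(p-2)}$. Then*
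$$\mathcal E_T(\widehat X)\le\min_i\mathcal E_T(\widehat X^{(i)})+C(p,m_p,K,\delta)\Big(\frac{\log N}T\Big)^{2-4/p}.$$

Indeed, $\Gamma\le1+\sqrt\delta\le2$ and $\bar B_D/B_*\le1/T\le2z^{2-4/p}$.

**Remark 1.** With four moments the remainder is $\log N/T$. On this class, Corollary 1 of GRS gives $(\log N/T)^{1/2}$. Even under an exponential moment it gives only $z\log^2(1/z)$.

In the next result, a procedure may know the $N$ prediction rules and the laws of the innovations. It does not know the coefficients $a_t(j)$.

**Theorem 2.2.** *Let $p>2$ and $T\ge3$. Consider processes satisfying (M) with $B_j=20\cdot2^{-j}$ and $m_p\le1+4^p$.*

*(i) For every prediction procedure $\widehat X$, there are such a process and $N$ predictors with $|\widehat X^{(i)}_t|\le2|X_{t-1}|$ for which*
$$\mathcal E_T(\widehat X)-\min_i\mathcal E_T(\widehat X^{(i)})\ge z^{1-2/p}/3 .$$

*(ii) For every procedure that outputs convex combinations of the predictors, there are such a process and $N$ predictors satisfying (L) with deterministic coefficients for which*
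$$\mathcal E_T(\widehat X)-\min_i\mathcal E_T(\widehat X^{(i)})\ge z^{2-4/p}/40 .$$

**Remark 2.** Part (ii) matches Corollary 1. The examples in part (i) satisfy assumptions (M-1), (L-1) and (N-1) of GRS, so their remainder is optimal under their assumptions. That remainder exceeds $T^{-2\beta/(2\beta+1)}$ when $\beta>(p-2)/4$. An oracle inequality that passes this threshold must therefore use additional structure, such as (L).

#### Comparison with previous works

Moulin, Esposito and van der Hoeven (2025) obtain a remainder of order $\log(NT)/T$ when the predictions and the conditional second moments of the outcomes are uniformly bounded. Both conditions fail for autoregressions with unbounded innovations.

Shibukawa and Ito (2026) identify the minimax remainder $z^{\epsilon/(1+\epsilon)}$ for linear losses with bounded conditional moments of order $1+\epsilon\le2$. For $1+\epsilon=p/2$ this is again the rate of GRS. Their lower bound also uses rare large values. Theorem 2.2(i) concerns the quadratic loss and unrestricted predictions.

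For i.i.d. data and bounded predictors, Audibert (2009) obtains the optimal remainder $z^{1-2/(p+2)}$. Mendelson (2017) shows that norm equivalence on the span of the predictors permits faster rates in the i.i.d. batch setting, including $\log N/T$ for a subgaussian dictionary. Linearity plays a similar role here. The additional difficulty is that the weights depend on the same innovations as the current predictions.

Cancelling second-order terms against the curvature of the loss is an established device; see Wintenberger (2017) and van der Hoeven, Zhivotovskiy and Cesa-Bianchi (2022). Agarwal and Duchi (2013) use stability of the iterates to handle dependent data. Our use of (2.2) costs a constant factor in the second-order term, which the curvature then absorbs.

## 3. Time varying autoregressive (TVAR) model

### 3.1. Nonparametric TVAR model

We take the model of GRS. The $\xi_t$ are i.i.d. with a centered, unit variance law ψ. The process $(X_t)_{t\le T}$ is the solution, bounded in probability, of
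$$X_t=\boldsymbol\theta_t'\mathbf X_{t-1}+\sigma(t/T)\xi_t,\qquad \boldsymbol\theta_t=\boldsymbol\theta\Big(\frac{t-1}T\Big),\quad \mathbf X_{t-1}=(X_{t-1},\dots,X_{t-d})'.$$
Write $\beta=k+\alpha$ with $k$ an integer and $\alpha\in(0,1]$. The class $\mathcal C(\beta,R,\delta,\rho,\sigma_+)$ consists of the pairs $(\boldsymbol\theta,\sigma)$ on $(-\infty,1]$ such that:

- $|\boldsymbol\theta^{(k)}(u)-\boldsymbol\theta^{(k)}(v)|\le R|u-v|^\alpha$ whenever $|u-v|<1$;
- for every $u$, the polynomial $1-\sum_j\theta_j(u)x^j$ has no complex root with $|x|<1/\delta$;
- $\rho\sigma_+\le\sigma\le\sigma_+$.

The root condition is imposed on all of $(-\infty,1]$, as in the proof of Proposition 1 of GRS. It implies $|\theta_j(u)|\le2^d-1$.

By that proposition, there are $T_0$, $K$ and $\delta_1\in(0,1)$, depending only on $d$ and the class, such that for $T\ge T_0$,
$$X_t=\sum_{j\ge0}a_t(j)\xi_{t-j},\qquad a_t(0)=\sigma(t/T),\qquad|a_t(j)|\le K\delta_1^j.\tag{3.1}$$
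The maximal risk $S_T(\widehat X;\psi,\beta,R,\delta,\rho,\sigma_+)$ is the supremum of $\mathcal E_T(\widehat X)$ over the class.

### 3.2. Lower bound

Suppose that ψ has a density $f$ with $\sup_{v\ne0}v^{-2}\int f\log(f/f(\cdot+v))<\infty$. Theorem 3.1 of GRS states that, for every $\rho\in[0,1]$,
$$\liminf_{T\to\infty}T^{2\beta/(2\beta+1)}\inf_{\widehat X}S_T(\widehat X;\psi,\beta,R,\delta,\rho,\sigma_+)>0.$$
The condition holds for Gaussian and Student densities, since $(\log f)''$ is then bounded.

### 3.3. Minimax adaptive forecasting of the TVAR process

Put $\lambda=\lceil\log T\rceil$, $D=\lambda^2$ and $J=\lambda^5$. We define one predictor for each power of two $n\in[2,T]$.

Cut time into blocks $\{t_0+1,\dots,t_0+n\}$, with $t_0=T-n,T-2n,\dots$. On a block, set $x_t=-1+2(t-t_0-1)/(n-1)$. Let $c_j(x)=\cos((j-1)\arccos x)$ be the Chebyshev polynomials. For $\mathbf w=(\mathbf w^{[1]},\dots,\mathbf w^{[J]})\in(\mathbb R^d)^J$, define
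$$\Phi_t\mathbf w=\sum_{j=1}^Jc_j(x_t)\mathbf w^{[j]},\qquad v_j=\min\Big(\frac1J,\ \frac{\exp((J/j)^{1/4})}n\Big),\qquad Q_\circ=\operatorname{diag}(v_j^{-1}I_d)_{j\le J}.$$
Write $\|\mathbf w\|_Q^2=\mathbf w'Q\mathbf w$ and $\omega_t=(1+|\mathbf X_{t-1}|^2)^{-1/2}$.

At the first time $t\ge1$ of each block, set $\mathbf w_t=0$ and $Q_t=Q_\circ$. Then iterate
$$\begin{aligned}
\widetilde{\mathbf w}_t&=\arg\min\{\|\mathbf w-\mathbf w_t\|_{Q_t}:\Phi_t\mathbf w\in[-2^d,2^d]^d\},&\widehat{\boldsymbol\theta}_t&=\Phi_t\widetilde{\mathbf w}_t,\\
\varphi_t&=\omega_t\Phi_t'\mathbf X_{t-1},&y_t&=\omega_t(X_t-\widehat{\boldsymbol\theta}_t'\mathbf X_{t-1}),\\
Q_{t+1}&=Q_t+\varphi_t\varphi_t',&\mathbf w_{t+1}&=\widetilde{\mathbf w}_t+y_tQ_{t+1}^{-1}\varphi_t .
\end{aligned}$$
With $\widehat{\boldsymbol\theta}_t=0$ for $t\le0$, the predictor is
$$\widehat X^{(n)}_t=\widehat{\boldsymbol\theta}_{t-D}'\mathbf X_{t-1}.\tag{3.2}$$

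This is projected recursive least squares [Goodwin and Sin (1984)] with self-weighting. Self-weighting was used for heavy-tailed autoregressions by Ling (2005), and by Akashi, Fokianos and Hirukawa (2022) to obtain asymptotic normality in TVAR models. The graded variances $v_j$ avoid a logarithmic loss, as chaining does in Gaillard and Gerchinovitz (2015). Their cap $1/J$ makes the delay $D$ harmless.

**Proposition 1.** *Fix $d$, ψ and a class $\mathcal C(\beta,R,\delta,0,\sigma_+)$. Let $n$ be the power of two in $[JT^{2\beta/(2\beta+1)},2JT^{2\beta/(2\beta+1)})$. For all large $T$, uniformly over the class,*
$$\mathcal E_T(\widehat X^{(n)})\le CT^{-2\beta/(2\beta+1)}.$$

The proof is in the Appendix. Aggregation removes the dependence of $n$ on β.

**Theorem 3.1.** *Let $\widehat X$ aggregate the predictors (3.2) by (2.1), with $M=\lambda$ and $\gamma=1/(4D)$. This predictor depends only on $d$ and $T$. For every centered law ψ with unit variance, and all $\beta>0$, $R>0$, $\delta\in(0,1)$, $\rho\in[0,1]$ and $\sigma_+>0$,*
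$$\limsup_{T\to\infty}T^{2\beta/(2\beta+1)}S_T(\widehat X;\psi,\beta,R,\delta,\rho,\sigma_+)<\infty .$$

**Remark 3.** For Student innovations with three degrees of freedom, Theorem 3.2 of GRS covers $\beta<1/4$, provided suitable input predictors are given. To cover $\beta=2$ it needs more than ten moments. Theorem 3.1 matches the lower bound of Section 3.2 in every case where that bound applies, including $\rho=0$.

**Remark 4.** The matrix $Q_t^{-1}$ has a rank-one update, and the projection reduces to a quadratic program in $d$ variables. Storage and work per observation are thus polynomial in $\log T$. We have not optimized the logarithmic exponents and make no claim about performance at moderate $T$.

## 4. Proofs of the upper bounds

### 4.1. Preliminary results

Fix an index $i$. Put $H(r)=\min(|r|,r^2/M)$ and $\nu_{j,t}=\alpha_{j,t}+\mathbf 1_{j=i}$, so that $\sum_j\nu_{j,t}=2$. Define
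$$W_t=\sum_j\nu_{j,t}H(r_{j,t}),\qquad V_t=\sum_j\nu_{j,t}u_{j,t}^2=\sum_j\alpha_{j,t}\big(\widehat X_t^{(j)}-\widehat X_t^{(i)}\big)^2 .$$
The last equality uses $\sum_j\alpha_{j,t}u_{j,t}=0$.

**Lemma 1.** *For arbitrary real observations and predictions,*
$$\sum_{t=1}^T\Big((\widehat X_t-X_t)^2-(\widehat X^{(i)}_t-X_t)^2\Big)\le\frac{M\log N}\gamma+\sum_{t=1}^T\Big(W_t-\frac{V_t}2\Big).$$

*Proof.* We have $|x-[x]|+[x]^2=\min(|x|,x^2)$, and $\mathrm e^x\le1+x+x^2$ for $|x|\le1$. Hence
$$\exp(\gamma[r/M])\le1+\frac\gamma M(r+H(r)),\qquad \gamma[r/M]\ge\frac\gamma M(r-H(r)).$$
Apply the first bound to the denominator in (2.1) and the second to the numerator. Since $\alpha_{i,T+1}\le1$,
$$\sum_t\big(r_{i,t}-H(r_{i,t})\big)\le\frac{M\log N}\gamma+\sum_t\sum_j\alpha_{j,t}\big(r_{j,t}+H(r_{j,t})\big).$$
Now $\sum_j\alpha_{j,t}r_{j,t}=-\frac12\sum_j\alpha_{j,t}u_{j,t}^2$, and the loss difference at time $t$ equals $r_{i,t}-\frac12u_{i,t}^2$. The lemma follows. ∎

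The next lemma separates the weights from one innovation at a time.

**Lemma 2.** *Assume (M) and (L). Let $p\in(2,4]$, $q=p/4$ and $0\le l\le D$. Then*
$$\mathbb E\big[|\xi_{t-l}|^{2q}V_t^q\big]\le2m_p\,\mathrm e^{4\gamma l}(\mathbb EV_t)^q .$$

*Proof.* Let $V'=\sum_j\alpha_{j,t-l}(\widehat X_t^{(j)}-\widehat X_t^{(i)})^2$. By (2.2), $V_t\le\mathrm e^{2\gamma l}V'$ and $V'\le\mathrm e^{2\gamma l}V_t$.

The weights $\alpha_{j,t-l}$ and the coefficients $b_{j,t}$ are $\mathcal G_{t-l-1}$-measurable. Thus $V'=|\mathbf A+\mathbf C\xi_{t-l}|^2$ for a pair of random vectors $(\mathbf A,\mathbf C)$ independent of $\xi_{t-l}$. It follows that
$$V'\le(1+\xi_{t-l}^2)(|\mathbf A|^2+|\mathbf C|^2),\qquad\mathbb E(|\mathbf A|^2+|\mathbf C|^2)=\mathbb EV'.$$
Conclude by independence, Jensen's inequality and $\mathbb E[|\xi_{t-l}|^{2q}(1+\xi_{t-l}^2)^q]\le1+m_p\le2m_p$. ∎

### 4.2. Proof of Theorem 2.1

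Dividing the data by $B_*$ and $M$ by $B_*^2$ leaves the weights unchanged, so we assume $B_*=1$. By Lemma 1, it suffices to bound $\mathbb E(W_t-V_t/2)$.

**Case (i).** Let $Y=\sum_{l\ge0}B_l|\xi_{t-l}|$. It bounds $|X_t|$ and all the predictions, so $|r_{j,t}|\le5Y|u_{j,t}|$ and $V_t\le4Y^2$. With $q=p/4$ we have $H(r)\le M^{1-2q}|r|^{2q}$. Two applications of Jensen's inequality give
$$W_t\le25^q2^{1-q}M^{1-2q}Y^{2q}V_t^q\le25M^{1-2q}\sum_{l\ge0}B_l|\xi_{t-l}|^{2q}V_t^q .$$
For $l\le D$ we use Lemma 2. For $l>D$, the Cauchy–Schwarz and Minkowski inequalities give $\mathbb E[|\xi_{t-l}|^{2q}V_t^q]\le4m_p$. Therefore
$$\mathbb EW_t\le100\,m_pM^{1-2q}\Big(\frac\Gamma2(\mathbb EV_t)^q+\bar B_D\Big).$$
Put $x=z^{2-4/p}\le1$. The choice of $M$ gives $100\,m_p\Gamma M^{1-2q}\le x^{1-q}$. Since $\Gamma\ge1$,
$$\mathbb EW_t\le\tfrac12x^{1-q}(\mathbb EV_t)^q+\bar B_D\le\tfrac12(x+\mathbb EV_t)+\bar B_D .$$
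As $M\log N/(\gamma T)=\kappa x/\gamma$, this proves (i).

**Case (ii).** Put $s=\sqrt{10/M}$, which is at most one because $\varepsilon\le1/2$. Let
$$Y=\sum_{l\ge1}B_l|\xi_{t-l}|,\qquad g=X_t^*-\widehat X_t,\qquad Z=(X_t^*-\widehat X_t^{(i)})^2+V_t .$$
Split $r_{j,t}=2a_t(0)\xi_tu_{j,t}+r_j'$, where $r_j'=u_{j,t}(2g-u_{j,t}/2)$. Then $|r'_j|\le10Y^2$, so $H(r_j')\le|r_j'|\min(1,sY)$. Also $|r'_j|\le g^2+\frac32u_{j,t}^2$ and $g^2\le2Z$, so $\sum_j\nu_{j,t}|r_j'|\le\frac{11}2Z$.

The function $\sqrt H$ is subadditive, hence $H(a+b)\le2H(a)+2H(b)$. We obtain
$$W_t\le8\xi_t^2V_t/M+11Z\min(1,sY).\tag{4.1}$$

Define
$$Z'=(X_t^*-\widehat X_t^{(i)})^2+\sum_j\alpha_{j,t-D}\big(\widehat X_t^{(j)}-\widehat X_t^{(i)}\big)^2.$$
By (2.2), $Z\le\sqrt{\mathrm e}\,Z'$ and $Z'\le\sqrt{\mathrm e}\,Z$. By (M) and (L),
$$Z'=\Big|\mathbf A+\sum_{l=1}^D\mathbf C_l\xi_{t-l}\Big|^2$$
for $\mathcal G_{t-D-1}$-measurable vectors in $\mathbb R^{N+1}$. They satisfy $|\mathbf C_l|^2\le8B_l^2$ and $|\mathbf A|^2\le8\bar Y^2$, where $\bar Y=\sum_{l>D}B_l|\xi_{t-l}|$. By orthogonality, $\mathbb EZ'=\mathbb E|\mathbf A|^2+\sum_l\mathbb E|\mathbf C_l|^2$.

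For $1\le l\le D$, separate $\mathbf C_l\xi_{t-l}$ from the remaining terms, whose sum is independent of $\xi_{t-l}$. This gives
$$\mathbb E\big[Z'\min(1,sB_l|\xi_{t-l}|)\big]\le2\,\mathbb E|\mathbf C_l|^2\,\mathbb E\big[\xi_{t-l}^2\min(1,s|\xi_{t-l}|)\big]+2sB_l\,\mathbb EZ' .$$
The sum of these bounds over $l$ is at most $2\tau(s)\mathbb EZ'$. For the remote past, conditioning on $\mathcal G_{t-D-1}$ gives
$$\mathbb E[Z'\min(1,s\bar Y)]\le\mathbb E|\mathbf A|^2+8s\,\mathbb E\bar Y\le16\bar B_D .$$
Since $\min(1,\cdot)$ is subadditive on $[0,\infty)$ and $\xi_t$ is independent of $V_t$, (4.1) yields
$$\mathbb EW_t\le\big(8/M+22\,\mathrm e\,\tau(s)\big)\mathbb EZ+176\sqrt{\mathrm e}\,\bar B_D\le\varepsilon\,\mathbb EZ+300\bar B_D ,$$
where we used $8/M\le s\le\tau(s)$. As $\varepsilon\le1/2$,
$$\mathbb E(W_t-V_t/2)\le\varepsilon\,\mathbb E(X_t^*-\widehat X^{(i)}_t)^2+300\bar B_D .$$
Lemma 1 completes the proof. ∎

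### 4.3. Proof of Theorem 3.1

It suffices to treat $\rho=0$, which gives the largest class. The vector $\widehat{\boldsymbol\theta}_{t-D}$ is $\mathcal G_{t-D-1}$-measurable and lies in $[-2^d,2^d]^d$. By (3.1), (M) and (L) hold throughout the class with $B_j=Kd2^d\delta_1^{j-d}$.

The innovations are identically distributed, so $\tau(s)\to0$ as $s\to0$ by dominated convergence. Since $M=\lambda\to\infty$, Theorem 2.1(ii) applies for large $T$, with $N=\lfloor\log_2T\rfloor$. It gives
$$\mathcal E_T(\widehat X)\le\frac32\min_n\mathcal E_T(\widehat X^{(n)})+\frac{4\lambda^3\log N}T+300B_*^2\delta_1^{D}.$$
Proposition 1 bounds the first term. The other two are $o(T^{-2\beta/(2\beta+1)})$. ∎

**Remark 5.** The order $d$ need not be known either. Aggregate the predictors (3.2) of all orders up to $\lceil\sqrt{\log\lambda}\,\rceil$. Then $B_*=\lambda^{o(1)}$, so $B_*/\sqrt M\to0$ and the proof above still applies.

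## 5. Proof of the lower bounds

We prove both parts of Theorem 2.2 with one family of processes.

**Construction.** Let $n=\lfloor T/3\rfloor\ge T/5$ and $h=4z^{-1/p}$. Take independent symmetric variables $\zeta_k,\eta_k$, $1\le k\le n$, with $|\eta_k|=1$. Let $|\zeta_k|=h$ with probability $z$, in which case we call $k$ a *spike*, and $|\zeta_k|=1$ otherwise. Given signs $(s_k)$, set
$$X_{3k-1}=\zeta_k+\eta_k,\qquad X_{3k}=s_k(\zeta_k-\eta_k),$$
and $X_t=0$ at all other times.

We have $1\le\mathbb E\zeta_k^2\le17$ and $\mathbb E|\zeta_k|^p\le1+4^p$. So (M) holds with the stated constants, taking $\xi_{3k-2}=\zeta_k/(\mathbb E\zeta_k^2)^{1/2}$, $\xi_{3k-1}=\eta_k$, and independent signs for the other innovations.

Draw an array $(s_k^{(i)})_{k\le n,i\le N}$ of independent uniform signs and an independent uniform index $I$. Put $s_k=s_k^{(I)}$. The predictors are $\widehat X^{(i)}_{3k}=s_k^{(i)}F(X_{3k-1})$, and zero at other times, for a function $F$ chosen below.

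It suffices to bound from below the regret against predictor $I$, averaged over the array and $I$. Times not of the form $3k$ contribute nonnegative amounts.

**The information on $s_k$.** If $l$ is not a spike, $(X_{3l-1},X_{3l})$ is uniform on $\{(\pm2,0),(0,\pm2)\}$ whatever $s_l$ is. If $l$ is a spike, $X_{3l-1}$ reveals this fact and determines $(\zeta_l,\eta_l)$, and then $X_{3l}$ reveals $s_l$.

Hence, given the array and $(X_t)_{t<3k}$, the index $I$ is uniform on the set $\mathcal I_k$ of indices that agree with all earlier spikes. The conditional mean of $s_k$ is
$$\bar s_k=|\mathcal I_k|^{-1}\sum_{i\in\mathcal I_k}s_k^{(i)}.$$
This variable is independent of $(\zeta_k,\eta_k)$. Since $\mathcal I_k$ is independent of $(s_k^{(i)})_{i\le N}$, we have $\mathbb E\bar s_k^2=\mathbb E|\mathcal I_k|^{-1}$.

The number $\ell$ of earlier spikes has mean at most $(\log N)/3$. By Markov's inequality, $2^\ell\le N-1$ with probability at least $3/4$. Given $\ell$, the variable $|\mathcal I_k|-1$ is binomial with parameters $N-1$ and $2^{-\ell}$. Thus $\mathbb P(|\mathcal I_k|\ge2)\ge\frac34(1-\mathrm e^{-1})>\frac25$, and
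$$\mathbb E\bar s_k^2\le4/5,\qquad\mathbb E|\bar s_k|\le9/10.\tag{5.1}$$

**Part (i).** Take $F(x)=\mathbb E[\zeta_k-\eta_k\mid\zeta_k+\eta_k=x]$ on the support of $X_{3k-1}$, and $F=0$ elsewhere. Explicitly, $F$ is odd, $F(h\pm1)=h\mp1$ and $F(0)=F(2)=0$. Hence $|F(x)|\le2|x|$.

Predictor $I$ is the conditional mean of $X_{3k}$ given the past, the array and $I$. By (5.1), the regret at time $3k$ is
$$\mathbb E\big(\widehat X_{3k}-s_kF(X_{3k-1})\big)^2\ge\mathbb E(1-\bar s_k^2)\,\mathbb EF(X_{3k-1})^2\ge\frac{z(h-1)^2}5\ge\frac95z^{1-2/p}.$$
Multiplying by $n/T\ge1/5$ proves (i).

**Part (ii).** Take $F(x)=\Delta x$ with $\Delta=z^{1-2/p}/12$, so that (L) holds. A convex combination has the form $\Delta\widehat s_kX_{3k-1}$, where $|\widehat s_k|\le1$ and $\widehat s_k$ depends on the array and the past. Since $X_{3k-1}X_{3k}=s_k(\zeta_k^2-1)$, its loss exceeds that of predictor $I$ by at least
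$$2\Delta(1-s_k\widehat s_k)(\zeta_k^2-1)-\Delta^2X_{3k-1}^2 .$$
The factor $\zeta_k^2-1$ is a nonnegative function of $X_{3k-1}$, with mean at least $15z^{1-2/p}$. Also $\mathbb EX_{3k-1}^2\le18$. By (5.1), the expectation of the last display is at least
$$3\Delta z^{1-2/p}-18\Delta^2=z^{2-4/p}/8.$$
Multiplying by $n/T$ proves (ii). ∎

## Appendix: Postponed proofs

### A.1. A moment comparison

The following classical inequality lets us remove the weights $\omega_t$ without higher moments.

**Lemma 3.** *Let $U=a+\sum_{l=1}^Db_l\xi_l$, with constant coefficients and i.i.d. centered unit variance $\xi_l$. Then $\mathbb EU^2\le13\,m_1^{-2}(\mathbb E|U|)^2$.*

*Proof.* First, $\mathbb E|U|\ge|a|$. Let $(\xi_l')$ be an independent copy of $(\xi_l)$, and let $(\epsilon_l)$ be independent uniform signs. Symmetrization, Jensen's inequality and Khintchine's inequality give
$$2\mathbb E|U|\ge\mathbb E\Big|\sum_lb_l\epsilon_l|\xi_l-\xi_l'|\Big|\ge m_1\mathbb E\Big|\sum_lb_l\epsilon_l\Big|\ge\frac{m_1}{\sqrt3}\Big(\sum_lb_l^2\Big)^{1/2}.$$
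Since $\mathbb EU^2=a^2+\sum_lb_l^2$ and $0<m_1\le1$, the lemma follows. ∎

### A.2. Proof of Proposition 1

Below, $C$ and the threshold for "large $T$" depend only on $d,\beta,R,\delta,\sigma_+$ and $m_1$. For large $T$ we have $J^4\le n\le T$. At most $2T/n$ blocks meet $\{1,\dots,T\}$. Steps 1 and 2 concern one such block.

**Step 1: a polynomial comparator.** On $[-1,1]$, define
$$\mathbf f(x)=\boldsymbol\theta\Big(\frac{t_0+(n-1)(x+1)/2}T\Big),$$
so that $\mathbf f(x_t)=\boldsymbol\theta_t$. Its $k$th derivative is α-Hölder with constant at most $\varrho=R(n/T)^\beta$. The choice of $n$ gives
$$\varrho^2J^{-2\beta}\le CJ/n.\tag{A.1}$$

We use Jackson's theorem [DeVore and Lorentz (1993), Chapter 7]: for each integer $l\ge l_0:=k+2$, there is a polynomial $\mathbf P_l$ of degree less than $l$ with $\|\mathbf f-\mathbf P_l\|_\infty\le C\varrho\, l^{-\beta}$.

Let $\mathbf w_*$ be the vector of Chebyshev coefficients of $\mathbf P_J$. Then
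$$|\Phi_t\mathbf w_*-\boldsymbol\theta_t|^2\le CJ/n.\tag{A.2}$$
For large $T$ this is at most one, so $\mathbf w_*$ satisfies every constraint used in the projections. Parseval's identity for cosine series, applied to $\mathbf P_J$ and to $\mathbf P_J-\mathbf P_l$, gives
$$|\mathbf w_*|^2\le2\|\mathbf P_J\|_\infty^2\le C,\qquad\sum_{j>l}|\mathbf w_*^{[j]}|^2\le C\varrho^2l^{-2\beta}\quad(l_0\le l\le J).$$

Now $v_j^{-1}\le J+n\exp(-(J/j)^{1/4})$. Group the indices $j>l_0$ into intervals $(l,2l]$, where $l$ runs over the numbers $l_0,2l_0,4l_0,\dots$ below $J$. Then
$$\|\mathbf w_*\|_{Q_\circ}^2\le CJ+Cn\,\mathrm e^{-(J/l_0)^{1/4}}+Cn\varrho^2\sum_ll^{-2\beta}\mathrm e^{-(J/(2l))^{1/4}} .$$
The second term is bounded, because $(J/l_0)^{1/4}\ge\log T$ for large $T$. In the third, use $\mathrm e^{-(J/(2l))^{1/4}}\le C(l/J)^{2\beta+1}$, then $\sum_ll/J\le2$ and (A.1). We obtain
$$\|\mathbf w_*\|^2_{Q_\circ}\le CJ.\tag{A.3}$$

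**Step 2: the weighted error.** We use the standard potential argument for projected second-order updates; see Hazan, Agarwal and Kale (2007). Put
$$L_t=\|\mathbf w_t-\mathbf w_*\|^2_{Q_t},\qquad p_t=\|\widetilde{\mathbf w}_t-\mathbf w_t\|_{Q_t}^2,\qquad\ell_t=\varphi_t'Q_{t+1}^{-1}\varphi_t,$$
$$g_t=\omega_t(\widehat{\boldsymbol\theta}_t-\boldsymbol\theta_t)'\mathbf X_{t-1},\qquad y_t^*=\omega_t\big(X_t-(\Phi_t\mathbf w_*)'\mathbf X_{t-1}\big).$$
The projection is onto a closed convex set containing $\mathbf w_*$, so $\|\widetilde{\mathbf w}_t-\mathbf w_*\|_{Q_t}^2\le L_t-p_t$. Also $y_t^*=y_t+\varphi_t'(\widetilde{\mathbf w}_t-\mathbf w_*)$. Expanding the update, before any restart, gives
$$L_{t+1}=\|\widetilde{\mathbf w}_t-\mathbf w_*\|_{Q_t}^2+y_t^{*2}-y_t^2+\ell_ty_t^2\le L_t-p_t+y_t^{*2}-y_t^2+\ell_ty_t^2.\tag{A.4}$$

The variable $\ell_t$ is $\mathcal G_{t-1}$-measurable. Using $\omega_t|\mathbf X_{t-1}|\le1$, the boundedness of $\widehat{\boldsymbol\theta}_t-\boldsymbol\theta_t$ and (A.2),
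$$\mathbb E[y_t^2\mid\mathcal G_{t-1}]=\omega_t^2\sigma^2(t/T)+g_t^2\le C,\qquad\mathbb E[y_t^{*2}\mid\mathcal G_{t-1}]\le\omega_t^2\sigma^2(t/T)+CJ/n .$$

Next, $\ell_t=1-\det Q_t/\det Q_{t+1}\le\log(\det Q_{t+1}/\det Q_t)$. All coordinates of $\varphi_t$ lie in $[-1,1]$, so Hadamard's inequality gives
$$\sum_t\ell_t\le d\sum_{j=1}^J\log(1+nv_j)\le d\sum_{j=1}^J\big(1+(J/j)^{1/4}\big)\le3dJ .$$
Take expectations in (A.4), sum over initial segments of the block, and use (A.3). This yields
$$\max_t\mathbb EL_t+\sum_t\mathbb E\big(g_t^2+p_t+\ell_ty_t^2\big)\le CJ.\tag{A.5}$$

**Step 3: the cost of the delay.** Let $\bar v=\sum_jv_j$. At most $16J/\log^4n$ indices satisfy $(J/j)^{1/4}\ge\frac12\log n$, and each has $v_j\le1/J$. The others have $v_j\le n^{-1/2}$. Therefore
$$\bar v\le16/\log^4n+J/\sqrt n\le C/D^2 .$$

By the Cauchy–Schwarz inequality, $(\sum_j|\mathbf w^{[j]}|)^2\le\bar v\|\mathbf w\|_{Q_\circ}^2$. Also $Q_t\succeq Q_\circ$, and $|c_j|\le1$ and $|c_j'|\le J^2$ on $[-1,1]$. For $t$ and $t+1$ in the same block, write
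$$\widehat{\boldsymbol\theta}_{t+1}-\widehat{\boldsymbol\theta}_t=\Phi_{t+1}(\widetilde{\mathbf w}_{t+1}-\mathbf w_{t+1})+\Phi_{t+1}(\mathbf w_{t+1}-\widetilde{\mathbf w}_t)+(\Phi_{t+1}-\Phi_t)\widetilde{\mathbf w}_t .$$
It follows that
$$|\widehat{\boldsymbol\theta}_{t+1}-\widehat{\boldsymbol\theta}_t|^2\le3\bar v\Big(p_{t+1}+\ell_ty_t^2+\frac{16J^4}{n^2}\|\widetilde{\mathbf w}_t\|^2_{Q_\circ}\Big).$$

By (A.3) and (A.5), $\mathbb E\|\widetilde{\mathbf w}_t\|_{Q_\circ}^2\le CJ$. Since $n\ge J^4$, the expected sum of squared increments within a block is at most $C\bar vJ\le CJ/D^2$. Each restart adds at most $C\le CJ/D^2$. Summing over blocks,
$$\sum_{t=1}^T\mathbb E|\widehat{\boldsymbol\theta}_t-\widehat{\boldsymbol\theta}_{t-D}|^2\le D^2\sum_{t=1}^T\mathbb E|\widehat{\boldsymbol\theta}_t-\widehat{\boldsymbol\theta}_{t-1}|^2\le CTJ/n .$$

Let $U_t=(\widehat{\boldsymbol\theta}_{t-D}-\boldsymbol\theta_t)'\mathbf X_{t-1}=\widehat X_t^{(n)}-X_t^*$. We have $\omega_t^2U_t^2\le2g_t^2+2|\widehat{\boldsymbol\theta}_t-\widehat{\boldsymbol\theta}_{t-D}|^2$. With (A.5), this gives
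$$\sum_{t=1}^T\mathbb E[\omega_t^2U_t^2]\le CTJ/n.\tag{A.6}$$

**Step 4: removing the weights.** Write $\mathbb E'$ for expectation given $\mathcal G_{t-D-1}$, and put $\mathbf Y=\mathbb E'\mathbf X_{t-1}$. By (3.1),
$$\mathbb E'|\mathbf X_{t-1}|^2\le C+|\mathbf Y|^2,\qquad\mathbb E|\mathbf Y|^2\le C\delta_1^{2D}.$$
Given $\mathcal G_{t-D-1}$, the variable $U_t$ is affine in $\xi_{t-1},\dots,\xi_{t-D}$. Lemma 3 and the Cauchy–Schwarz inequality give
$$\mathbb E'U_t^2\le C(\mathbb E'|U_t|)^2\le C\,\mathbb E'[\omega_t^2U_t^2]\;\mathbb E'\big[1+|\mathbf X_{t-1}|^2\big].$$
On $\{|\mathbf Y|\le1\}$ the last factor is bounded. On $\{|\mathbf Y|>1\}$ we use instead $\mathbb E'U_t^2\le C\,\mathbb E'|\mathbf X_{t-1}|^2\le C|\mathbf Y|^2$. Hence
$$\mathbb EU_t^2\le C\,\mathbb E[\omega_t^2U_t^2]+C\delta_1^{2D}.$$
By (A.6),
$$\mathcal E_T(\widehat X^{(n)})\le CJ/n+C\delta_1^{2D}\le CT^{-2\beta/(2\beta+1)}.\qquad∎$$
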